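\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}

\newcommand{\ep}{\epsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\SP}{\mathcal P}
\newcommand{\SU}{\mathcal U}
\newcommand{\SC}{\mathcal C}
\newcommand{\SD}{\mathcal D}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ov}{\overline}

\title{Zero-Noise Limits of Typical Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
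We compare the random and the deterministic orbits of almost every $C^r$
diffeomorphism of a closed manifold, in any dimension and with no
hyperbolicity assumption. If orbits do not come back too close too soon, then
noise of size $\ep$ leaves the distribution of time averages asymptotically
unchanged during $\ep^{-a}$ iterates, for some $a>0$. If the random system
relaxes well within this time, then the deterministic time averages converge
almost everywhere, and the zero-noise limit exists and equals their mean. We
also prove that, for almost every diffeomorphism, each exponentially mixing
attractor of positive dimension is stochastically stable under kicks that
occur at a small fixed rate.
\end{abstract}

\section{Introduction}\label{intro}

Consider a diffeomorphism $f$ of a closed manifold $M$ and the empirical
measures
\[
e_n=\frac1n\sum_{j=0}^{n-1}\delta_{X_j}
\]
of an orbit $X_j=f^j(x)$. Suppose now that an independent error of size $\ep$
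is made at each step. In the presence of a positive Lyapunov exponent, the
random orbit loses track of the true one after about $|\log\ep|$ iterates. Do
the two orbits still have the same statistics afterwards, and which measures
appear in the limit $\ep\to0$?

Kifer~\cite{Ki} and Young~\cite{Y} proved that the stationary measures of a
uniformly hyperbolic attractor converge to its SRB measure. This property,
stochastic stability, was later obtained for non-uniformly expanding interval
maps~\cite{BaV,Sh}, for classes of non-uniformly expanding and partially
hyperbolic systems~\cite{AA,AAV}, and for H\'enon attractors~\cite{BeV}.
Cowieson and Young~\cite{CY} used entropy to identify zero-noise limits under
partial hyperbolicity. All these works control the geometry of expansion
along random orbits. For general maps, Catsigeras~\cite{Ca} has a stability
result in which the time is fixed before the noise level is chosen, and
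Todorov~\cite{To} studies a statistical form of the shadowing property.

Palis~\cite{P} conjectured that the attractors of typical systems are
stochastically stable. Ara\'ujo~\cite{Ar2} showed that the zero-noise limit
of a system with countably many attractors is the combination of their
measures weighted by the volumes of the basins, provided that the basins
cover almost every point and that each attractor is stochastically stable. He
asked for a characterization of zero-noise limits, with the aim of removing
the last assumption.

Here we approach this question for \emph{almost every} $C^r$ diffeomorphism,
$1\le r<\infty$, in a sense made precise in subsection~\ref{typical}. We make
no assumption on Lyapunov exponents, invariant splittings or tangencies. We
only ask for \emph{non-recurrence}: an orbit is unlikely to come $\rho$-close
to itself, or to an independent orbit, before time $\rho^{-c}$.

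Theorem~\ref{thmA} says that, for almost every non-recurrent $f$, the random
and the deterministic empirical measures have asymptotically the same
distribution at all times up to $\ep^{-a}$. On this time scale the zero-noise
limits are therefore exactly the limits of the deterministic averages,
whatever the noise, even if those averages diverge. Hammel, Yorke and
Grebogi~\cite{HYG} conjectured that random orbits of typical dissipative maps
are shadowed by true ones for a power of $1/\ep$. Theorem~\ref{thmA} is a
statistical counterpart of this.

Theorem~\ref{thmB} concerns infinite time. For almost every non-recurrent
$f$, either the relaxation time of the random system exceeds a fixed power of
$1/\ep$ for arbitrarily small $\ep$, or Birkhoff averages converge almost
everywhere and the zero-noise limit is their mean. Neither attractors nor
physical measures of $f$ are assumed to exist.

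Theorem~\ref{thmC} derives stochastic stability from statistical properties
of $f$ alone. For almost every $f$, an exponentially mixing attractor of
positive dimension is stochastically stable when an error is made at each
step with a small fixed probability. This gives the conclusion of~\cite{Ar2}
for such attractors without assuming their stability
(Corollary~\ref{corollary}).

The proofs rest on the following observation. If $f$ is chosen at random,
then an orbit that has not yet come back near itself meets new randomness at
every step. A much smaller additional error is then invisible in total
variation. To pass from this averaged statement to an individual $f$ we
compare several orbits of the same map. Both ideas are familiar for random
walks in random environments, see Bolthausen and Sznitman~\cite{BS}. Measures
on spaces of maps of the kind we use go back to Hunt, Sauer and
Yorke~\cite{HSY}, Kaloshin and Hunt~\cite{KH} and Tsujii~\cite{Ts}.

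We do not solve Ara\'ujo's problem in full. Recurrent behavior is not treated.
Moreover, when an error is made at \emph{every} step, we cannot exclude that
rare, nearly periodic traps make the relaxation slow. So the following
remains open.

\medskip\noindent
{\bf Problem:} \emph{Does Theorem~\ref{thmC} hold for errors made at every
step?}

\medskip
Section~\ref{statement} contains the definitions, the statements and two
examples. The second example shows that Theorem~\ref{thmA} fails for some
$f$. The comparison of random and deterministic orbits is carried out in
section~\ref{brpo}, and the theorems are proved in section~\ref{stable}.

\section{Statement of the results}\label{statement}

\subsection{Typical diffeomorphisms}\label{typical}

Let $M\subset\R^Q$ be a closed smooth manifold of dimension $d\ge1$, with
normalized volume $m$. Distances are measured in $\R^Q$, and $\pi$ is the
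nearest point projection from a tubular neighborhood onto $M$. For a nonempty
open $U\subset M$ we write $m_U$ for the normalized restriction of $m$. The
space of probability measures on $M$, with the weak$^*$ topology, is $\SP$.
We write $\xi(\vfi)=\int\vfi\,d\xi$ and
$\|\xi-\xi'\|_{\TV}=\sup_A|\xi(A)-\xi'(A)|$.

Fix an integer $r\ge1$, a $C^r$ diffeomorphism $f_0$ of $M$ and a small
$\delta>0$. For $k\ge1$ put
\[
R_k=2^{-k},\qquad A_k=\delta R_k^{\,r+1},
\]
and choose a maximal $R_k$-separated set $Z_k\subset M$. Let
$b:\R^Q\to[0,1]$ be smooth, equal to $1$ on the closed unit ball and
supported in the open ball of radius $2$. Let $\om=(\om_{k,z})$, for $k\ge1$
and $z\in Z_k$, be independent vectors of $\R^Q$ with a common smooth density
$h$ supported in the unit ball. Denote their joint law by $\PP$. We set
\begin{equation}\label{probe}
f_\om(x)=\pi\Big(f_0(x)+\sum_{k\ge1}A_k\sum_{z\in Z_k}
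b\Big(\frac{x-z}{R_k}\Big)\,\om_{k,z}\Big).
\end{equation}
At each level $k$ the bumps have bounded overlap, so the series has $C^r$
norm $O(\delta)$. Hence $f_\om$ is a $C^r$ diffeomorphism close to $f_0$.

\begin{definition}
A property holds for \emph{almost every} $f$ if, for every $f_0$ and all small
$\delta$, it holds for $f_\om$ with $\PP$-probability one.
\end{definition}

\subsection{Random perturbations}\label{noise}

We fix once and for all a smooth family $(\Phi_t)$ of diffeomorphisms of $M$,
indexed by the unit ball of $\R^\ell$, with $\Phi_0=\mathrm{id}$. The null
sets below depend on this family. We call it \emph{non-degenerate} if
$t\mapsto\Phi_t(y)$ has rank $d$ at $t=0$ for every $y\in M$. A \emph{random
orbit} is a sequence
\[
X_j=\Phi_{t_j}\big(f(X_{j-1})\big),\qquad j\ge1,
\]
where the $t_j$ are independent, and independent of $X_0$, with law
\[
\nu_{\ep,p}=p\,\lambda_\ep+(1-p)\,\delta_0,\qquad 0<p\le1 .
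\]
Here $\lambda_\ep$ is the uniform distribution on the ball of radius $\ep$.
Thus at each step a \emph{kick} of size at most $O(\ep)$ occurs with
probability $p$. For $p=1$ and non-degenerate $\Phi$ this is a physical random
perturbation in the sense of~\cite{Ar1,Ar2}.

We write $E_U^{\ep,p}$ for the expectation when $X_0$ has law $m_U$, and
$E^0_U$ for the same expectation without noise.

\begin{definition}\label{NR}
The map $f$ is \emph{non-recurrent} on the open set $U$, with exponent
$c\in(0,1)$, if for all small $\rho>0$
\begin{enumerate}
\item[I)] $m_U\{x: |f^i(x)-f^j(x)|\le\rho\text{ for some }
0\le i<j\le\rho^{-c}\}\le\rho^c$;
\item[II)] $(m_U\times m_U)\{(x,y): |f^i(x)-f^j(y)|\le\rho\text{ for some }
0\le i,j\le\rho^{-c}\}\le\rho^c$.
\end{enumerate}
\end{definition}

The set $U$ need not be invariant. If $f$ is non-recurrent on $U$ with
exponent $c$, then it is non-recurrent on each open subset of $U$ with any
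smaller exponent.

\subsection{Zero-noise limits}\label{limits}

\begin{maintheorem}\label{thmA}
The following holds for almost every $f$. Let $U$ be any open set on which $f$
is non-recurrent with some exponent $c$, and put $a=c/(300(r+3))$. Then for
every continuous $\Theta:\SP\to\R$
\[
\sup_{0<p\le1}\ \sup_{1\le n\le\ep^{-a}}
\big|E_U^{\ep,p}\,\Theta(e_n)-E^0_U\,\Theta(e_n)\big|\longrightarrow0
\quad\text{when }\ep\to0 .
\]
\end{maintheorem}

In particular, as $\ep\to0$ and $n\to\infty$ with $n\le\ep^{-a}$, the mean
sojourn measures $E^{\ep,p}_U e_n$ have the same accumulation points as the
sequence $\frac1n\sum_{j<n}f^j_*m_U$.

To reach infinite time we define the \emph{relaxation time}
$\tau_U(\ep,p)\in[0,\infty]$. It is the least $\tau$ such that
\[
E^{\ep,p}_U\big(e_n(\vfi)-e_{n'}(\vfi)\big)^2\le\frac\tau n
\]
for all $1\le n\le n'$ and all continuous $\vfi$ with $|\vfi|\le1$. This
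definition allows several ergodic stationary measures.

\begin{maintheorem}\label{thmB}
The following holds for almost every $f$. Let $U$ and $a$ be as in
Theorem~\ref{thmA}, and let $p=p(\ep)$ be arbitrary, for instance $p=1$.
Suppose that $\tau_U(\ep,p)\le\ep^{-a/4}$ for all small $\ep$. Then
\begin{enumerate}
\item for $m$-almost every $x\in U$ the empirical measures of the
deterministic orbit of $x$ converge to a measure $\mu_x$;
\item for small $\ep$ the empirical measures of the random orbit converge
almost surely to a random measure $e_\infty$, and when $\ep\to0$ the
distribution of $e_\infty$ converges to that of $\mu_x$ under $m_U$. In
particular
\[
\lim_{\ep\to0}E^{\ep,p}_U\,e_\infty=\int\mu_x\,dm_U(x).
\]
\end{enumerate}
\end{maintheorem}

For a physical random perturbation, $e_\infty$ takes finitely many
values~\cite{Ar1}. When $U=M$, its mean is the mean sojourn time of the system
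considered in~\cite{Ar2}.

\subsection{Exponentially mixing attractors}\label{mixing}

Let $U$ be open with $f(\ov U)\subset U$. The set
$\Lambda=\bigcap_{n\ge0}f^n(\ov U)$ is an attracting set with basin
$W^s(\Lambda)=\bigcup_{n\ge0}f^{-n}(U)$. Let $\mu$ be an invariant probability
measure on $\Lambda$, and let $\|\cdot\|$ denote the Lipschitz norm, including
the supremum.

\begin{definition}\label{EM}
The pair $(\Lambda,\mu)$ is an \emph{exponentially mixing attractor of positive
dimension} if there are $C,\theta,s>0$ such that
\begin{enumerate}
\item[(a)] for all $i,n\ge0$ and all Lipschitz $\psi,\vfi_1,\vfi_2$, with $\psi$
supported in $U$,
\begin{multline*}
\Big|\int\psi\,(\vfi_1\circ f^i)(\vfi_2\circ f^{i+n})\,dm
-\mu(\vfi_2)\int\psi\,(\vfi_1\circ f^i)\,dm\Big|\\
\le C\|\psi\|\,\|\vfi_1\|\,\|\vfi_2\|\,e^{-\theta n};
\end{multline*}
\item[(b)] $\mu(B(x,\rho))\le C\rho^s$ for all $x\in M$ and $\rho>0$.
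\end{enumerate}
\end{definition}

These are conditions on the statistics of $f$ only. They involve neither the
derivative of $f$ nor the maps close to $f$.

\begin{maintheorem}\label{thmC}
Let $\Phi$ be non-degenerate. For almost every $f$, each exponentially mixing
attractor of positive dimension $(\Lambda,\mu)$ is stochastically stable under
kicks of any small enough fixed rate.

More precisely, there is $p_0>0$ with the following property. Let
$p=p(\ep)\le p_0$ satisfy $p\,|\log\ep|\to\infty$ when $\ep\to0$. Then any
stationary probability measures $\mu^\ep$ on $U$ converge to $\mu$ when
$\ep\to0$. Moreover, for each continuous $\vfi$ there are numbers
$\eta(\ep)\to0$ such that, for every starting point in $U$, almost surely
\[
\limsup_{n\to\infty}|e_n(\vfi)-\mu(\vfi)|\le\eta(\ep).
\]
\end{maintheorem}

In this regime the number of kicks during $|\log\ep|$ iterates tends to
infinity. So the system has, as a rule, no time to mix between two kicks.

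\begin{corollary}\label{corollary}
Let $\Phi$ be non-degenerate. The following holds for almost every $f$.
Suppose that $f$ has countably many disjoint attracting sets $\Lambda_i$ whose
basins cover $m$-almost all of $M$. Suppose also that each $(\Lambda_i,\mu_i)$
is either uniquely ergodic or exponentially mixing of positive dimension. If
$p(\ep)\to0$ and $p(\ep)|\log\ep|\to\infty$, then for every continuous $\vfi$
\[
\lim_{\ep\to0}\ \limsup_{n\to\infty}
\Big|E^{\ep,p}_M\,e_n(\vfi)-\sum_i m(W^s(\Lambda_i))\,\mu_i(\vfi)\Big|=0 .
\]
If all but finitely many $\Lambda_i$ are uniquely ergodic, for instance sinks,
then any small enough constant $p$ may be used instead.
\end{corollary}

\subsection{Examples}\label{examples}

The examples are not used in the proofs. The first one shows that
non-recurrence holds on open sets of non-hyperbolic maps.

\begin{example}\label{cone}
Let $r\ge2$ and $f(\ov U)\subset U$. Suppose that on $\ov U$ the map $f$
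strictly preserves a cone field around a line field and uniformly expands its
vectors. Nothing is assumed about the other directions. Then $f$ is
non-recurrent on every open set relatively compact in $U$, as explained after
Lemma~\ref{mixNR}.
\end{example}

The second one shows that ``almost every'' cannot be replaced by ``every'' in
Theorem~\ref{thmA}.

\begin{example}\label{loop}
Let $A$ be a hyperbolic automorphism of $\mathbb T^2$. For $i\ne j$ the map
$A^j-A^i$ preserves Haar measure. Hence $f=A\times g$ is non-recurrent on every
open set, whatever the diffeomorphism $g$.

Let $H(x,y)=y^2/2-x^2/2+x^3/3$, and let $\Gamma=\{H=0,\ x\ge0\}$ be its
homoclinic loop. Take for $g$ the time one map of a flow on the sphere given
near $\Gamma$ by the field $(H_y,-H_x)-H\nabla H$, and whose other unstable
separatrix falls into a sink. Since $\dot H=-H|\nabla H|^2$, orbits starting
just inside $\Gamma$ spiral towards it. Their empirical measures converge to
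the Dirac measure at the saddle.

Let $\Phi_t$, $t\in\R$, act on the sphere by the time $t^2$ map of
$\chi\nabla H$. Here $\chi\ge0$ is a bump function which vanishes near the
saddle and equals $1$ near an arc of $\Gamma$ that takes time $2$ to cross.
Take $p=1$. Each turn lasts $O(1+|\log|H||)$ iterates, during which the flow
reduces $|H|$ by a definite factor and the kicks increase $H$ by an amount of
order $\ep^2$. So, with probability tending to one, the random orbit crosses
$\Gamma$ and reaches the sink within $O(\log^2\ep)$ iterates. The conclusion of
Theorem~\ref{thmA} fails for every $a>0$.
\end{example}

\section{Behavior of randomly perturbed orbits}\label{brpo}

Throughout this section $f_0$ and $\delta$ are fixed. The letter $C$ denotes
constants that do not depend on $\om$, $k$ or $\ep$.

\subsection{One step}\label{onestep}

Fix $k$ and all the coefficients $\om_{k',z}$ with $k'\ne k$. For $x\in M$ let
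$K_x$ be the law of $f_\om(x)$ when the coefficients of level $k$ are random.
It involves only the $\om_{k,z}$ with $|x-z|<2R_k$, which we call the
\emph{coefficients at $x$}.

\begin{lemma}\label{step}
For all $x\in M$ and all small $t$ we have
$\|(\Phi_t)_*K_x-K_x\|_{\TV}\le C|t|/A_k$.
\end{lemma}

\begin{proof}
Choose $z\in Z_k$ with $|x-z|\le R_k$. By convexity we may fix all the
coefficients other than $\om_{k,z}$. Then $f_\om(x)=\pi(w+A_k\om_{k,z})$ for a
fixed $w\in\R^Q$. Its law is the image under $\pi$ of the density
\[
h_0(v)=A_k^{-Q}h\big((v-w)/A_k\big),\qquad\|\nabla h_0\|_{L^1}\le C/A_k .
\]
The support of $h_0$ lies in a fixed compact part of the tubular neighborhood.

The isotopy $(\Phi_{ut})_{0\le u\le1}$ is generated by vector fields of $C^2$
norm $O(|t|)$. Using a smooth right inverse of $D\pi$, lift them to vector
fields $Y_u$ on the tubular neighborhood, again of $C^2$ norm $O(|t|)$. Let
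$h_u$ be the image of $h_0$ under the flow of $(Y_u)$. Then
$\pi_*h_1=(\Phi_t)_*\pi_*h_0$. The flow is bounded in $C^2$, so
$\|\nabla h_u\|_{L^1}\le C/A_k$. From $\partial_uh_u=-\mathrm{div}(h_uY_u)$ we
get $\|h_1-h_0\|_{L^1}\le C|t|/A_k$.
\end{proof}

\subsection{Several orbits of the same map}\label{replicas}

Fix a nonempty open set $U$, integers $k,T,J\ge1$, and a law $\nu$ supported
on $\{|t|\le\ep\}$. Let $E^\nu_U$ be the expectation for random orbits of
$f_\om$ with noise law $\nu$, for given $\om$. Put $R=4R_k$. Let $P_1(\om)$ and
$P_2(\om)$ be the probabilities in I) and II) of Definition~\ref{NR} for the
map $f_\om$, with $R$ in place of $\rho$ and $T$ in place of $\rho^{-c}$.

The next estimate is the main point of the paper. It holds with no hypothesis
on $f_0$.

\begin{proposition}\label{key}
For each Borel function $G:M^{T+1}\to[-1,1]$ there is a random variable
$\Delta(\om)\ge0$ such that
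\[
\EE\,\Delta^2\le C\Big(\frac1J+\frac{T\ep}{A_k}\Big)
\]
and, for every $\om$,
\[
\big|E^\nu_U\,G(X_0,\dots,X_T)-E^0_U\,G(X_0,\dots,X_T)\big|
\le\Delta+2(P_1+JP_2).
\]
\end{proposition}

\begin{proof}
Draw $y=(y_1,\dots,y_J)$ with law $m_U^J$, independently of $\om$, and let
\[
Y=\{f_\om^i(y_l):0\le i\le T,\ 1\le l\le J\}.
\]
The role of $Y$ is to mark the places that many orbits visit. Call a path
$w=(w_0,\dots,w_T)$ \emph{clear} if its points are at distance greater than
$R$ from each other and from $Y$. For $\sigma\in\{0,\nu\}$ let
\[
I_\sigma(\om,y)=E^\sigma_U\big[G\,\mathbf 1_{\rm clear}\big].
\]
We claim that, averaging over $\om$ and $y$,
\begin{equation}\label{second}
\EE\,(I_0-I_\nu)^2\le C\Big(\frac1J+\frac{T\ep}{A_k}\Big).
\end{equation}

Let $\sigma,\sigma'\in\{0,\nu\}$. Let $w$ and $w'$ be orbits of $f_\om$ of
length $T$ with noise $\sigma$ and $\sigma'$, started from $m_U$ and
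independent given $(\om,y)$. Write $\PP_{\sigma\sigma'}$ for the joint law of
$(\om,y,w,w')$. Then
\begin{equation}\label{product}
\EE\,[I_\sigma I_{\sigma'}]=\EE_{\sigma\sigma'}
\big[G(w)G(w')\,\mathbf 1_{w\text{ and }w'\text{ clear}}\big].
\end{equation}
List the points $w_0,\dots,w_T,w'_0,\dots,w'_T$, in this order, as
$v_0,\dots,v_{2T+1}$. Let $i_*$ be the first index such that $v_{i_*}$ is
within $R$ of $Y$ or of an earlier point of the list, with $i_*=\infty$ if
there is none. The \emph{record} consists of $Y$ and of the list stopped at
$i_*$, the point $v_{i_*}$ included.

\smallskip\noindent
\emph{The law of the record hardly depends on $(\sigma,\sigma')$.}
Condition on all the levels other than $k$. Generate first $Y$ and then the
list, one point at a time. Each time $f_\om$ is applied to a point, reveal the
coefficients at that point. At every stage the unrevealed coefficients are
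independent of all that has been revealed, and keep their original law.

Suppose that $i<i_*$ and that $v_i$ is not the last point of its path. Then
$v_i$ is at distance greater than $4R_k$ from every point to which $f_\om$ has
been applied so far. Hence no coefficient at $v_i$ has been revealed, and the
conditional law of $f_\om(v_i)$ is $K_{v_i}$. The conditional law of $v_{i+1}$
is thus $K_{v_i}$ for a path without noise, and
$\int(\Phi_t)_*K_{v_i}\,d\nu(t)$ for a path with noise. By Lemma~\ref{step}
these two laws are within $C\ep/A_k$ in total variation. The points $w_0$ and
$w_0'$ have conditional law $m_U$ in all cases. Coupling step by step, we see
that the laws of the record under $\PP_{\sigma\sigma'}$ and $\PP_{00}$ are
within $2CT\ep/A_k$ in total variation.

\smallskip\noindent
\emph{Two clear paths rarely meet.}
Let $F$ be the event that $T<i_*<\infty$ and that $v_{i_*}$ is within $R$ of a
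point of $w$. If $i_*=\infty$ then both paths are clear. If both paths are
clear and $i_*<\infty$, then $F$ occurs. The functions $\mathbf 1_F$ and
$G(w)G(w')\mathbf 1_{i_*=\infty}$ depend only on the record. So~\eqref{product}
gives
\begin{equation}\label{compare}
\Big|\EE\,[I_\sigma I_{\sigma'}]-\EE_{00}\big[G(w)G(w')\mathbf 1_{i_*=\infty}\big]\Big|
\le\PP_{00}(F)+C\frac{T\ep}{A_k}.
\end{equation}
Under $\PP_{00}$, condition on $\om$ and $w$. The orbits of
$y_1,\dots,y_J,w_0'$ are then independent and identically distributed. Let $q$
be the probability that one given orbit among them comes within $R$ of $w$ by
time $T$. On $F$ the last orbit does so. Since $w$ is clear on $F$, none of the
first $J$ does. Therefore
\[
\PP_{00}(F)\le\EE\,[\,q(1-q)^J]\le1/J .
\]
Expanding the square and using~\eqref{compare} for each term, we
obtain~\eqref{second}.

\smallskip\noindent
\emph{Removing the restriction to clear paths.}
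Put $D_G(\om)=|\int(I_0-I_\nu)\,dm_U^J(y)|$, and define $D_1$ in the same way
for the constant function $1$. By Jensen's inequality and~\eqref{second}, the
variable $\Delta=D_G+D_1$ has the required second moment. For fixed $\om$,
averaging over $y$, the deterministic path fails to be clear with probability
at most $P_1+JP_2$. Hence the random path fails to be clear with probability at
most $P_1+JP_2+D_1$. Adding these two errors to $D_G$ completes the proof.
\end{proof}

\subsection{An almost sure estimate}\label{almostsure}

Let $\SU$ be the countable family of nonempty finite unions of elements of a
countable basis of $M$. Let $\SC$ be a countable dense subset of the unit ball
of $C(M)$. Let $\SD$ be a countable dense subset of $C(\SP\times\SP)$ that
contains the functions $(\xi,\xi')\mapsto(\xi(\vfi)-\xi'(\vfi))^2$ for
$\vfi\in\SC$.

\begin{proposition}\label{quenched}
The following holds for almost every $f$. Suppose that $f$ is non-recurrent on
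$V\in\SU$ with a rational exponent $c'$. Put $a'=c'/(100(r+3))$ and let
$\Theta\in\SD$. Then for all small $\ep$, all $p\in(0,1]$ and all
$n,n'\le\ep^{-a'}$,
\[
\big|E^{\ep,p}_V\,\Theta(e_n,e_{n'})-E^0_V\,\Theta(e_n,e_{n'})\big|\le\ep^{a'} .
\]
\end{proposition}

\begin{proof}
There are countably many triples $(V,c',\Theta)$, so we fix one. Constants may
now depend on it. Put $\gamma=c'/50$ and
\[
\ep_k=R_k^{\,r+3},\qquad T=\lfloor R_k^{-\gamma}\rfloor,\qquad
J=\lceil R_k^{-25\gamma}\rceil .
\]
For $\ep\le\ep_k$ we have $T\ep/A_k\le CR_k^{2-\gamma}$. So
Proposition~\ref{key} gives $\EE\,\Delta^2\le CR_k^{25\gamma}$, and
\begin{equation}\label{cheb}
\PP(\Delta>R_k^\gamma)\le CR_k^{23\gamma}.
\end{equation}
We have
\[
\|\nu_{\ep,p}-\nu_{\ep',p'}\|_{\TV}\le|p-p'|+\ell\,|\log(\ep/\ep')|.
\]
Hence the laws $\nu_{\ep,p}$ with $\ep_{k+1}\le\ep\le\ep_k$ contain an
$R_k^{2\gamma}$-dense subset with at most $CR_k^{-4\gamma}$ elements. Apply
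Proposition~\ref{key} to each law of this subset and to each of the functions
$\Theta(e_n,e_{n'})$ with $n,n'\le T$, suitably normalized. This makes at most
$CR_k^{-6\gamma}$ cases. By~\eqref{cheb} and the Borel--Cantelli lemma, almost
surely $\Delta\le R_k^\gamma$ in all these cases for all large $k$.

Take such an $\om$ for which $f_\om$ is non-recurrent on $V$ with exponent
$c'$. For large $k$ we have $T\le(4R_k)^{-c'}$, so
$P_1+JP_2\le CR_k^{25\gamma}$. Replacing $\nu_{\ep,p}$ by a nearby law of the
finite subset changes the law of $T$ steps by at most
$TR_k^{2\gamma}\le R_k^\gamma$. The difference to be estimated is therefore at
most $CR_k^\gamma$ whenever $\ep_{k+1}\le\ep\le\ep_k$ and $n,n'\le T$.
In this range of $\ep$, the number $R_k^\gamma$ is comparable to $\ep^{2a'}$.
So for large $k$ we have $\ep^{-a'}\le T$ and $CR_k^\gamma\le\ep^{a'}$.
\end{proof}

\section{Stochastic stability}\label{stable}

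From now on $f$ satisfies the conclusion of Proposition~\ref{quenched}.
Constants may depend on $f$.

\subsection{Identifying the zero-noise limit}\label{identify}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Choose a rational $c'\in[c/3,c/2]$. Then $a'\ge a$, and $f$ is non-recurrent
with exponent $c'$ on every $V\in\SU$ contained in $U$.
Proposition~\ref{quenched} and the density of $\SD$ give the statement with $V$
in place of $U$. The sets $V$ can be chosen to increase to $U$, and then
$\|m_V-m_U\|_{\TV}\to0$. The statement for $U$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We use an elementary remark. Let $S_n$ be the Ces\`aro averages of a uniformly
bounded sequence of random variables, and suppose that
$\|S_n-S_{n'}\|_{2}\le Cn^{-1/4}$ for all $n\le n'$. Then $S_n$ converges
almost surely. Indeed, it has a limit $S$ in $L^2$, and
$\sum_j\|S_{j^4}-S\|_2^2<\infty$. So $S_{j^4}\to S$ almost surely, and
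$(j+1)^4/j^4\to1$ gives the convergence of the whole sequence.

Fix $V\in\SU$ with $V\subset U$, and fix $\vfi\in\SC$. Given a large $n$,
choose $\ep=n^{-2/a}$, so that $\ep^{-a}=n^2$. For $n\le n'\le n^2$,
Proposition~\ref{quenched} and the hypothesis on the relaxation time give
\[
E^0_V\big(e_n(\vfi)-e_{n'}(\vfi)\big)^2
\le\frac{m(U)}{m(V)}\cdot\frac{\ep^{-a/4}}n+\ep^a\le Cn^{-1/2}.
\]
Summing along $n,n^2,n^4,\dots$ we get
$\|e_n(\vfi)-e_{n'}(\vfi)\|_{L^2(m_V)}\le Cn^{-1/4}$ for all $n'\ge n$. By the
remark, $e_n(\vfi)$ converges almost everywhere on $V$. Since $\SU$ and $\SC$
are countable, item 1 follows.

For fixed small $\ep$ the remark applies to the random orbit as well. It gives
the almost sure limit $e_\infty$, and for $\vfi\in\SC$ we have
\[
E^{\ep,p}_U\big(e_n(\vfi)-e_\infty(\vfi)\big)^2\le\tau_U(\ep,p)/n .
\]
Now take $n=\lfloor\ep^{-a}\rfloor$ and let $\ep\to0$. The distance in $\SP$
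between the random measures $e_n$ and $e_\infty$ tends to zero in probability.
The deterministic $e_n$ tends to $\mu_x$ by item 1. Theorem~\ref{thmA} compares
the distributions of the two measures $e_n$, and item 2 follows.
\end{proof}

\subsection{Mixing implies non-recurrence}\label{mixingNR}

Let $L\ge2$ be a Lipschitz constant for $f$.

\begin{lemma}\label{criterion}
Let $V$ be open. Suppose that there are $C,\beta,\beta'>0$ such that, for all
$n\ge n_*\ge1$, $i\ge0$ and $w\in M$, both of the sets
\[
\{x:|f^{i+n}(x)-f^i(x)|\le e^{-\beta n_*}\}\quad\text{and}\quad
\{x:|f^n(x)-w|\le e^{-\beta n_*}\}
\]
have $m_V$-measure at most $Ce^{-\beta'n_*}$. Then $f$ is non-recurrent on $V$.
\end{lemma}

\begin{proof}
Given a small $\rho$, let $n_*=\lfloor\zeta|\log\rho|\rfloor$. We choose the
constant $\zeta>0$ so small that $L^{2n_*}\le\rho^{-1/4}$ and
$e^{-\beta n_*}\ge\rho^{1/2}$.

Suppose that $|f^{i+n}(x)-f^i(x)|\le\rho$ with $1\le n<n_*$. Take a multiple
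$n'$ of $n$ in $[n_*,2n_*)$. By the triangle inequality,
\[
|f^{i+n'}(x)-f^i(x)|\le2n_*L^{2n_*}\rho\le\rho^{1/2}.
\]
So for all $i\ge0$ and $n\ge1$ the event $|f^{i+n}(x)-f^i(x)|\le\rho$ has
measure at most $C\rho^{\beta'\zeta}$. Likewise, $|f^j(x)-w|\le\rho$ implies
$|f^{j+n_*}(x)-f^{n_*}(w)|\le\rho^{1/2}$, so this event satisfies the same
bound for all $j\ge0$ and $w\in M$. Summing over $i,j\le\rho^{-c}$, with
$c=\min\{1,\beta'\zeta\}/4$, we obtain I) and II).
\end{proof}

\begin{lemma}\label{mixNR}
If $(\Lambda,\mu)$ is exponentially mixing of positive dimension, then $f$ is
non-recurrent on every nonempty open set $V$ with $\ov V\subset U$.
\end{lemma}

\begin{proof}
Take a Lipschitz $\psi\ge\mathbf 1_V$ supported in $U$. Put
$\beta=\theta/(2d+4)$ and $\rho=e^{-\beta n_*}$. Choose a partition of unity
$(\chi_z)$ with $O(\rho^{-d})$ elements, where $\chi_z$ is supported in
$B(z,\rho)$ and $\|\chi_z\|\le C/\rho$. Choose also $\tilde\chi_z:M\to[0,1]$
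equal to $1$ on $B(z,2\rho)$ and supported in $B(z,3\rho)$, with
$\|\tilde\chi_z\|\le C/\rho$. The indicator of the first set in
Lemma~\ref{criterion} is at most
$\sum_z(\chi_z\circ f^i)(\tilde\chi_z\circ f^{i+n})$. By (a) and (b) of
Definition~\ref{EM}, the integral of this sum against $\psi\,dm$ is at most
\[
C\rho^s+C\rho^{-d-2}e^{-\theta n_*}=Ce^{-\beta sn_*}+Ce^{-\theta n_*/2}.
\]
The second set is treated in the same way, with $i=0$, $\vfi_1=1$ and a single
bump function around $w$.
\end{proof}

Lemma~\ref{criterion} also accounts for Example~\ref{cone}. By the usual bounds
on curvature and distortion, each $f^i_*m_V$ is dominated there by a fixed
multiple of an average of normalized lengths on curves tangent to the cones.
These curves are short, with length bounded below. On such a curve a ball of
radius $\rho$ has measure $O(\rho)$. Cut the curves into arcs of length about
$\rho=e^{-\beta n_*}$, where $e^\beta$ is the expansion rate. After $n\ge n_*$
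iterates each arc has become a union of curves of the same kind, with bounded
distortion. So only a fraction $O(\rho)$ of it lands within $\rho$ of the
original arc.

\subsection{Stability under kicks}\label{kicks}

Assume that $\Phi$ is non-degenerate. Let $\kappa_y$ be the law of $\Phi_t(y)$
when $t$ has law $\lambda_\ep$.

\begin{lemma}\label{density}
Given $\eta>0$ there is $C_\eta$ with the following property for small $\ep$.
There are probability densities $\psi_y$, supported in $B(y,C_\eta\ep)$, such
that $\|\kappa_y-\psi_ym\|_{\TV}\le\eta$ and the function
$(y,z)\mapsto\psi_y(z)$ has Lipschitz norm at most $C_\eta\ep^{-d-1}$.
\end{lemma}

\begin{proof}
Take a smooth probability density $\chi$, supported in the unit ball of
$\R^\ell$, within $\eta$ of $\lambda_1$ in total variation. Let $\psi_y$ be the
density of the image of $\chi_\ep(t)=\ep^{-\ell}\chi(t/\ep)$ under
$t\mapsto\Phi_t(y)$. By the implicit function theorem, locally in $y$, we can
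write a small $t$ as a smooth function $t(y,z,t')$. Here $z=\Phi_t(y)$ and $t'$
consists of $\ell-d$ of the coordinates of $t$. Then
\[
\psi_y(z)=\int_{|t'|\le\ep}\chi_\ep\big(t(y,z,t')\big)\,j(y,z,t')\,dt',
\]
with a smooth Jacobian $j$ independent of $\ep$. The integrand has Lipschitz
norm $O(\ep^{-\ell-1})$ and the domain has volume $O(\ep^{\ell-d})$. We
conclude by compactness of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix an open $V$ with $\ov V\subset U$. By Lemma~\ref{mixNR},
Theorem~\ref{thmA} applies to $V$ with some $a>0$. Put
\[
K=d+1+\log L,\qquad D=(K+d+2)/\theta,
\]
and choose $p_0\in(0,1)$ such that $D\,|\log(1-p_0)|\le a/4$. For small $\ep$,
random orbits that start in $U$ remain in $U$.

Let $\vfi$ be continuous with $|\vfi|\le1$. Put $N=\lfloor\ep^{-a}\rfloor$ and
let $u(x)$ be the expectation of $e_N(\vfi)$ for the random orbit with $X_0=x$.
We shall prove that
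\begin{equation}\label{uniform}
\sup_{x\in U}|u(x)-\mu(\vfi)|\longrightarrow0\quad\text{when }\ep\to0 .
\end{equation}
We regard the times of the kicks and their values as independent random
variables. Fix $\eta>0$, and let $\ep$ be small depending on $\eta$.

\smallskip\noindent
\emph{Step 1: $u$ is close to a function with polynomial Lipschitz norm.}
Run the random orbits of $x$ and $x'$ with the same kick times, and let
$n_1=\lceil|\log\ep|\rceil$. There is no kick in the first $n_1$ steps with
probability $(1-p)^{n_1}$, which tends to zero because $p|\log\ep|\to\infty$.
If the first kick occurs at a step $j\le n_1$, then the two positions at time
$j$ have laws $\kappa_{f^j(x)}$ and $\kappa_{f^j(x')}$. By Lemma~\ref{density}
they can be coupled to coincide, except with probability
\[
2\eta+C_\eta\ep^{-d-1}L^{n_1}|x-x'|.
\]
Once the two orbits coincide we keep them equal. Since $n_1/N\to0$, this gives
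\[
|u(x)-u(x')|\le5\eta+C'_\eta\ep^{-K}|x-x'|\qquad(x,x'\in M).
\]
The function $\tilde u(x)=\inf_{x'}\big(u(x')+C'_\eta\ep^{-K}|x-x'|\big)$ thus
satisfies $|\tilde u-u|\le5\eta$ and $\|\tilde u\|=O(\ep^{-K})$.

\smallskip\noindent
\emph{Step 2: a kick followed by a quiet period erases the past.}
Let $n_0=\lceil D|\log\ep|\rceil$ and $y\in f(\ov U)$. The density $\psi_y$ is
supported in $U$. By (a) of Definition~\ref{EM}, with $i=0$ and $\vfi_1=1$,
\[
\Big|\int\psi_y\,(\tilde u\circ f^{n_0})\,dm-\mu(\tilde u)\Big|
=O\big(\ep^{-d-1}\ep^{-K}\ep^{\theta D}\big)=O(\ep).
\]
Therefore, uniformly in $y$,
\begin{equation}\label{erase}
\Big|\int u\circ f^{n_0}\,d\kappa_y-\mu(\tilde u)\Big|\le8\eta .
\end{equation}

\smallskip\noindent
\emph{Step 3: such a period occurs long before time $N$.}
Divide time into consecutive blocks of $n_0+1$ steps. Call a block \emph{quiet}
if it has a kick at its first step and no other kick. The blocks are
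independent. By the choice of $p_0$, and since $p\ge1/|\log\ep|$, each one is
quiet with probability
\[
p(1-p)^{n_0}\ge\ep^{a/2}.
\]
Let $S$ be the time at which the first quiet block ends. It is a stopping time,
with mean at most $(n_0+1)\ep^{-a/2}=o(N)$.

Start at $x\in U$. Given $S$ and the orbit before the quiet block, $X_S$ has law
$f^{n_0}_*\kappa_y$ for some $y\in f(U)$. Shifting the orbit by $S$ steps
changes $e_N(\vfi)$ by at most $2S/N$. So the strong Markov property
and~\eqref{erase} give
\[
|u(x)-\mu(\tilde u)|\le9\eta\qquad\text{for all }x\in U .
\]
As $\eta$ is arbitrary, the oscillation of $u$ on $U$ tends to zero with $\ep$.

\smallskip\noindent
\emph{Step 4: the constant is $\mu(\vfi)$.}
By Theorem~\ref{thmA},
\[
\int u\,dm_V-E^0_V\,e_N(\vfi)\longrightarrow0 .
\]
Also $E^0_V\,e_N(\vfi)\to\mu(\vfi)$. This follows from (a) of
Definition~\ref{EM}, approximating $\vfi$ uniformly and $\mathbf 1_V$ in $L^1$
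by Lipschitz functions. Together with Step 3 this proves~\eqref{uniform}.

\smallskip
If $\mu^\ep$ is stationary and $\mu^\ep(U)=1$, then
$\mu^\ep(\vfi)=\mu^\ep(u)$. So $\mu^\ep\to\mu$ by~\eqref{uniform}. Finally, for
any starting point in $U$, the variables
\[
\frac1N\sum_{j=iN}^{(i+1)N-1}\vfi(X_j)-u(X_{iN}),\qquad i\ge0,
\]
are bounded martingale differences. Their Ces\`aro averages tend to zero almost
surely. The last assertion of the theorem follows, with $\eta(\ep)$ equal to
the supremum in~\eqref{uniform}.
\end{proof}

\subsection{Infinitely many attractors}\label{infinitely}

\begin{proof}[Proof of Corollary~\ref{corollary}]
Let $U_i$ be the trapping region of $\Lambda_i$, and fix a continuous $\vfi$.
For each $i$ there are numbers $\eta_i(\ep)\to0$ such that, from any point of
$U_i$, almost surely
\begin{equation}\label{local}
\limsup_{n\to\infty}|e_n(\vfi)-\mu_i(\vfi)|\le\eta_i(\ep).
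\end{equation}
If $\Lambda_i$ is exponentially mixing this is Theorem~\ref{thmC}, which applies
as soon as $p(\ep)$ is below the threshold $p_0$ of $\Lambda_i$. If $\Lambda_i$
is uniquely ergodic, the deterministic averages $e_N(\vfi)$ converge to
$\mu_i(\vfi)$ uniformly on $\ov U_i$. For fixed $N$ and small $\ep$, every
stretch of length $N$ of a random orbit is close to a true orbit. This
gives~\eqref{local} for any $p$.

If $x\in W^s(\Lambda_i)$, then all random orbits of $x$ enter $U_i$ once $\ep$
is small enough, depending on $x$. So~\eqref{local} holds from $x$ as well. We
integrate over $x\in M$, using Fatou's lemma for $n\to\infty$ and dominated
convergence for $\ep\to0$. This gives the stated limit. When only finitely many
$\Lambda_i$ fail to be uniquely ergodic, the least of their thresholds is
positive, and any smaller constant $p$ will do.
\end{proof}

\end{document}
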